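\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Sym}{\operatorname{Sym}^2}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ba}{\mathbf a}
\newcommand{\bd}{\mathbf d}
\newcommand{\bH}{\mathbf H}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sumstar}{\sideset{}{^\star}\sum}

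\begin{document}

\title[Twisted symmetric square $L$-functions]{Bounds for twisted symmetric square $L$-functions to prime power moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a holomorphic newform of any level and nebentypus. Let $\chi$ be a primitive character of conductor $q=p^\ell$, where $p$ is an odd prime not dividing the level and $\ell\ge2$. We prove that
$$
L\left(\tfrac12,\Sym f\otimes\chi\right)\ll_{f,\varepsilon}q^{\varepsilon}\min\left(q^{3/5},\,p^{2/9}q^{5/9}\right),
$$
uniformly in $p$ and $\ell$. For $\ell=3$ we obtain the exponent $7/12$. The best exponent previously known for these conductors was $5/8$, for $f$ of level one.
\end{abstract}

\maketitle

\section{Introduction}

Fix a holomorphic newform $f$ of weight $k_f$, level $N_f$ and nebentypus $\omega_f$. For a primitive character $\chi$ of conductor $q$, the convexity bound for $L(\frac12,\Sym f\otimes\chi)$ is $q^{3/4+\varepsilon}$. When $q=p^\ell$ with $p$ prime and $\ell\ge2$ fixed, Munshi \cite{Mu} saved a power $p^{\delta_\ell}$ over this bound. For $\ell=3$ and $N_f=1$ he obtained $\delta_3=\frac14$, that is, the bound $q^{2/3+\varepsilon}$. We prove the following.

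\begin{theorem}\label{main}
Let $f$ be a holomorphic newform of level $N_f$ and any nebentypus. Let $\chi$ be a primitive character of conductor $q=p^\ell$, where $p\nmid 2N_f$ and $\ell\ge2$. Then
$$
L\left(\tfrac12,\Sym f\otimes\chi\right)\ll_{f,\varepsilon}q^{\varepsilon}\min\left(q^{3/5},\,p^{2/9}q^{5/9}\right).
$$
The implied constant is independent of both $p$ and $\ell$.
\end{theorem}

For $N_f=1$, Blomer \cite{Bl} proved the bound $q^{5/8+\varepsilon}$ for quadratic characters of prime conductor. Ganguly, Humphries, Lin and Nunes \cite{GHLN} extended it to all $\chi$, and to our knowledge this was the best bound for prime powers. They reach $q^{3/5+\varepsilon}$ when $q$ has a divisor $q_1\asymp q^{4/5}$ coprime to $q/q_1$, which a large prime power never has. For cusp forms on $SL_3(\Z)$ that need not be self-dual, Sun and Zhao \cite{SZ} proved the bound $p^{3/4}q^{27/40+\varepsilon}$. Theorem \ref{main} improves on $5/8$ for every $\ell\ge2$. For fixed $p$ its exponent $5/9$ is also smaller than the exponent $4/7$ of Dasgupta, Leung and Young \cite{DLY} in the $t$-aspect.

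When $\ell$ is fixed, as in \cite{Mu}, the condition $p\nmid2N_f$ excludes only finitely many characters. If $f$ is dihedral, the $L$-function is a product of $L$-functions of degree at most two. The twists of these are $\ll q^{3/8+\varepsilon}$ in degree two \cite{BH} and $\ll q^{1/6+\varepsilon}$ in degree one \cite{PY}, which gives the stronger exponent $13/24$. So we assume from now on that $f$ is not dihedral. Then $\pi=\operatorname{Ad}f$ is a cuspidal representation of $PGL_3$ \cite{GJ}.

The proof has two independent parts, which are linked by the second moment
$$
\cL(X)=\sumstar_{\eta\bmod X}\int_{\R}\left|L\left(\tfrac12+it,\pi\otimes\eta\right)\right|^2e^{-|t|}\,dt
$$
over primitive characters. The first part is a reciprocity inequality.

\begin{theorem}\label{rec}
Let $\chi$ be as in Theorem \ref{main}, and let $\Delta=p^i$ with $0\le i<\ell$. Then
$$
\left|L\left(\tfrac12,\Sym f\otimes\chi\right)\right|^2\ll_{f,\varepsilon}q^\varepsilon\Delta\Big(q+p^{9/4}+\max_{X\mid q/\Delta}\sqrt{X\cL(X)}\Big).
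$$
\end{theorem}

Inequalities of this kind go back to Conrey and Iwaniec \cite{CI}, Li \cite{Li} and Blomer \cite{Bl}. The family behind this one is that of Petrow and Young \cite{PY}, and the case $\Delta=N_f=1$ is essentially contained in \cite{GHLN}. Enlarging the family by a factor $\Delta$ is an idea of Lin, Nunes and Qi \cite{LNQ}. To treat arbitrary level we use Shimura's integral \cite{Sh} and the expansion of $|\theta|^2$, following Nelson \cite{Ne1,Ne2}. Related local weights are studied by Wu \cite{Wu}.

The large sieve gives $\cL(q)\ll q^{3/2+\varepsilon}$. Improving this is essentially the shifted convolution problem that Munshi's choice of family was designed to avoid \cite[\S1]{Mu}. It is the second and larger part of our work.

\begin{theorem}\label{second}
Put $g_1=\frac32$, $g_2=\frac{14}5$, and $g_\ell=\max\left(\lceil\frac{5\ell}4\rceil,\frac{5\ell+1}4\right)$ for $\ell\ge3$. For $q=p^\ell$ with $p\nmid2N_f$ we have
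$$
\cL(q)\ll_{f,\varepsilon}p^{g_\ell}q^\varepsilon\le p^{3/4}q^{5/4+\varepsilon}.
$$
\end{theorem}

\begin{corollary}\label{cor}
Let $e_\ell=\min_{0\le i<\ell}\max\big(i,\frac12(g_{\ell-i}-\ell+i)\big)$. In the situation of Theorem \ref{main},
$$
L\left(\tfrac12,\Sym f\otimes\chi\right)\ll_{f,\varepsilon}q^{1/2+\varepsilon}p^{e_\ell/2}.
$$
For $\ell=2,3,\dots,8$ this gives the exponents $\frac35,\frac7{12},\frac{37}{64},\frac35,\frac7{12},\frac47,\frac9{16}$. In particular one may take $\delta_3=\frac12$.
\end{corollary}

The choice $i=\lfloor(\ell+4)/9\rfloor$ gives $e_\ell\le(\ell+4)/9$, which is at most $\ell/5$ for $\ell\ge5$. So Theorem \ref{main} follows from the corollary.

We do not reach the Weyl-type bound $q^{1/2+\varepsilon}$. By Theorem \ref{rec} it would follow from $\cL(q)\ll q^{1+\varepsilon}$, but the diagonal and the off-diagonal in our treatment of $\cL(q)$ balance at $q^{5/4}$.

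\section{Sketch of the proof}

This section is only a guide, and nothing in it is used later.

Multiply $f$ by the conjugate of a theta series with character, and keep the frequencies divisible by $q$. The constant term of the resulting form contains $L(s,\Sym f\otimes\chi)$, so Bessel's inequality bounds the $L$-value by a norm. The square of a theta series unfolds, and the norm becomes a main term plus a weighted first moment of $L(s,\eta)L(s,\pi\otimes\eta)$. This gives Theorem \ref{rec} (Sections \ref{s-theta} and \ref{s-weight}).

For Theorem \ref{second}, let $A(n)$ be the coefficients of $\pi$. We have to bound
$$
\cM=\sumstar_{r\bmod q}|\cA(r)|^2,\qquad \cA(r)=N^{-1/2}\sum_{n\sim N}A(n)e(n\bar r/q),\qquad N\ll q^{3/2}.
$$
In Section \ref{s-poin} we write $\cM$ as the inner product of a vector of $\pi$ with a Poincar\'e series built from $\cA$ itself, and apply Cauchy's inequality. This amounts to a large sieve over a family of $GL_3$ forms (compare \cite{BFG,BB}), though no spectral decomposition is needed. We place the level at the prime $p$. It is chosen so that the family has size $F\approx q^{5/4}$, while the moduli in the off-diagonal drop from $q$ to $K\approx q^{1/4}$.

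The local integrals are computed in Sections \ref{s-p} and \ref{s-v}. They bound the off-diagonal by roughly
$$
\frac FK\sum_{\kappa_1,\kappa_2\le K}\ \sum_{a_1\bmod\kappa_1}\ \sum_{a_2\bmod\kappa_2}\Theta\Big(\frac{a_1}{\kappa_1},\frac{a_2}{\kappa_2}\Big),
$$
where $\Theta\ge0$ is a sum of squares of theta functions with mean value $q^{-3/4}\cM$. If these points were well spaced, we would get $\cM^2\ll F\cM$. However, points with small denominators are repeated many times. At such points $\Theta$ is controlled by $\cA$, or by its Fourier transform, on major arcs. We bound the major arcs in Section \ref{s-major} with a second Poincar\'e series, and we combine the estimates in Section \ref{s-sieve}.

\section{Preliminaries}

We write $X\lle Y$ for $X\ll_{f,\varepsilon}q^\varepsilon Y$. Constants may also depend on fixed weight functions. Let $\psi$ be the character of $\A/\Q$ with $\psi_\infty(x)=e(x)$. In local arguments we drop the place from $\psi$ and $|\cdot|$. At finite places, Haar measures give volume one to the integral points. We put $\ba(y)=\diag(y,1)$ or $\diag(y,1,1)$, and $\cN$ denotes the upper unitriangular group. By the work of Deligne and Deligne--Serre, $f$ and $\pi$ are tempered.

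Let $W$ be a function supported on $\Z_p^\times$ in the Kirillov model of $f$ at $p$. By the local functional equation, the Weyl element of $SL_2$ sends $W$ to $n\mapsto\int\cJ(nn')W(n')\,dn'$, where
$$
\cJ(y)=|y|^{1/2}\sum_{j\in\Z}\int_{|\xi|=p^j}\alpha_1(\xi)\alpha_2(y/\xi)\psi(\xi+y/\xi)\frac{d\xi}{|\xi|}
$$
with unramified unitary characters $\alpha_1,\alpha_2$. The standard facts on Kloosterman sums \cite[\S12.3]{IK} give the following. We have $\cJ(y)\ll\min(|y|^{1/4},|y|^{1/3})$. On $|y|\le p^2$ the function $\cJ$ is invariant under $1+p\Z_p$. For $|y|>p^2$,
\begin{equation}\label{salie}
\cJ(y)=|y|^{1/4}\sum_{z^2=y}\epsilon(z)\psi(2z),
\end{equation}
where $|\epsilon(z)|=1$ and $\epsilon(xz)=(\frac xp)^{\operatorname{ord}z}\epsilon(z)$ for units $x$.

Let $\mathcal W$ be the space of functions $w(y)=W(\ba(y))/|y|$ on $\R^\times$, where $W$ is a smooth vector in the Whittaker model of $\pi_\infty$. By \cite[Theorems 2.3 and 2.6]{Ja}, $w\in\mathcal W$ if and only if, for $j=0,1$, the Mellin transform $\int w(y)\operatorname{sgn}(y)^j|y|^s\,d^\times y$ is an entire multiple of $L(s,\pi_\infty\otimes\operatorname{sgn}^j)$ that decays rapidly in vertical strips. In particular $C_c^\infty(\R^\times)\subset\mathcal W$.

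Let $\ell\ge2$. For $w\in\mathcal W$ and $N>0$ put
$$
D_{N,w}(\eta)=\sum_{n\in\Z}\frac{A(|n|)\eta(n)}{\sqrt N}w\Big(\frac nN\Big),\qquad
\cA_{N,w}(r)=\sum_{\substack{n\in\Z\\p\nmid n}}\frac{A(|n|)}{\sqrt N}w\Big(\frac nN\Big)e\Big(\frac{n\bar r}q\Big),
$$
with $\cA_{N,w}(r)=0$ if $p\mid r$. Let $N_\pi$ be the conductor of $\pi$, and let $N^*=N_\pi q^3/N$. By the functional equation and the above description of $\mathcal W$, there is $w^*\in\mathcal W$, depending only on $w$, such that
\begin{equation}\label{fe}
D_{N,w}(\eta)=\eta(N_\pi)\tau(\eta)^3q^{-3/2}D_{N^*,w^*}(\bar\eta)
\end{equation}
for all primitive $\eta$ modulo $q$. Since $\cA_{N,w}(r)=\varphi(q)^{-1}\sum_\eta^\star\tau(\bar\eta)\bar\eta(r)D_{N,w}(\eta)$, it follows that
\begin{equation}\label{dual}
\widehat{\cA}_{N,w}(m):=q^{-1/2}\sum_{r\bmod q}\cA_{N,w}(r)e(rm/q)=\cA_{N^*,w^*}(N_\pi m).
\end{equation}

We abbreviate $\cA=\cA_{N,w}$ and put
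$$
\cM=\sum_{r\bmod q}|\cA(r)|^2\asymp\sumstar_{\eta\bmod q}|D_{N,w}(\eta)|^2.
$$
Theorem \ref{second} for $\ell=1$ is the large sieve bound. For $\ell\ge2$ it suffices to prove, for each fixed $w\in\mathcal W$, that
\begin{equation}\label{goal}
\cM\lle p^{g_\ell}\qquad\text{for}\quad p^{g_\ell}\le N\le(N_\pi q^3)^{1/2}.
\end{equation}
Indeed, orthogonality gives $\cM\lle q+N$, and $\cM$ decays rapidly as $N\to0$. Larger $N$ are covered by \eqref{fe}. Thus $\int_0^\infty\cM\,dN/N\lle p^{g_\ell}$. Now let $y^{1/2}w(y)$, for $y>0$, be $\operatorname{sech}(\pi\log y)$ times a nonzero positive definite $C_c^\infty$ function of $\log y$, and let $w(y)=0$ for $y<0$. The Mellin transform of $w$ at $\frac12+it$ is then $\gg e^{-|t|/2}$, and Plancherel's formula gives the theorem.

\section{Theta series and reciprocity}\label{s-theta}

Let $\chi(-1)=(-1)^{\mathfrak a}$ with $\mathfrak a\in\{0,1\}$, and put
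$$
\Phi_\chi(z)=y^{\frac{k_f+\mathfrak a}2+\frac14}\sum_{n\ge1}\ \sum_{\substack{b\in\Z\\b^2\equiv n\bmod q}}\lambda_f(n)n^{\frac{k_f-1}2}\chi(b)b^{\mathfrak a}e(nz-b^2\bar z).
$$
Apart from the power of $y$, the function $\Phi_\chi(z/q)$ is the image of $f\overline{\theta_{\bar\chi}}$ under the operator $U_q$. That product has level $4N_fq^2$ and a character modulo $4N_fq$. So $\Phi_\chi(z/q)$ is automorphic for $\Gamma_0(4N_fq)$. Let $\|\Phi_\chi\|^2$ be the mean value of $|\Phi_\chi|^2$.

\begin{lemma}\label{bessel}
We have $|L(\frac12,\Sym f\otimes\chi)|^2\lle1+q^2\|\Phi_\chi\|^2$.
\end{lemma}

\begin{proof}
Fix the lower left entry $c\ne0$ of a matrix in $\Gamma_0(4N_fq)$. As a function of the lower right entry $d$, the multiplier of $\Phi_\chi(z/q)$ is $\chi(d)$ or $\chi(d)(\frac dp)$ times a function whose period is prime to $p$. Since $\ell\ge2$, its sum over $d$ modulo $c$ vanishes. Hence the incomplete Eisenstein series at $\infty$ attached to $h\in C_c^\infty(0,\infty)$ has squared norm $\int|h|^2y^{-2}dy$. Pairing with these series gives
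$$
\int_0^\infty|\Phi_0(y/q)|^2\frac{dy}{y^2}\ll q\|\Phi_\chi\|^2,
$$
where $\Phi_0$ consists of the terms $n=b^2$. By Plancherel's formula,
$$
\int_\R\left|\Gamma\Big(\frac{k_f+\mathfrak a+it}2-\frac14\Big)\mathcal D\left(\tfrac12+it\right)\right|^2dt\ll q^2\|\Phi_\chi\|^2,\qquad \mathcal D(s)=\sum_{b\ge1}\frac{\lambda_f(b^2)\chi(b)}{b^s}.
$$
We have $\mathcal D(s)=L(s,\Sym f\otimes\chi)/L(2s,\omega_f^2\chi^2)$, up to Euler factors at $N_f$ which are $\asymp1$ on the critical line. It remains to use the standard inequality $|L(\frac12)|^2\lle1+\int|L(\frac12+it)|^2e^{-t^2}dt$, which follows from the functional equation as in \cite[Lemma 3]{HB}.
\end{proof}

We compute the norm adelically. Write $\Phi_\chi=\sum_{x\bmod q}\chi(x)f_{x^2}\bar\theta_x$, where $f_{x^2}$ and $\theta_x$ keep the terms $n\equiv x^2$ and $b\equiv x$. In the product of the Kirillov model of $f$ and the conjugate Schr\"odinger model, $\Phi_\chi$ is a function $u=\prod u_v(n,x)$ with
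$$
u_p(n,x)=\chi(x)\mathbf 1_{\Z_p^\times}(x)\mathbf 1_{q\Z_p}(n-x^2).
$$
At the other finite places, $u_v$ is the newvector times $\mathbf 1_{\Z_v}$. Poisson summation gives
$$
\theta_\xi(g)\overline{\theta_{\xi'}(g)}=\sum_{(c,d)\in\Q^2}\int_\A(g\xi)(x+\tfrac c2)\,\overline{(g\xi')(x-\tfrac c2)}\,\psi(2dx)\,dx,
$$
and the summand is a Schwartz function of $(c,d)g$.

The term $(c,d)=0$ contributes $\ll q^{-1}\sum_x^\star\|f_{x^2}\|^2\ll q^{-1}$ to $\|\Phi_\chi\|^2$, because the pieces of $f$ in different residue classes are orthogonal. The other terms form a single orbit of $SL_2(\Q)$. They unfold to a constant times $\sum_{n\in\Q^\times}\prod_vR_v(n)$, where
$$
R_v(n)=\int_{\cN\backslash SL_2(\Q_v)}\int_{\Q_v}|(gu_v)(n,x)|^2\psi(2x)\,dx\,dg.
$$
The unfolding converges absolutely because $f$ is cuspidal. For finite $v\ne p$ the function $R_v$ is invariant under $\Z_v^\times$. For $v\nmid2pN_f$ it equals $|n|\sum_{j\ge0}|\lambda_f(v^{\operatorname{ord}n-2j})|^2$. Put $\widetilde R_v(s,\eta)=\int R_v(n)\eta(n)|n|^{s-1}d^\times n$. By Mellin inversion,
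\begin{equation}\label{norm}
\|\Phi_\chi\|^2=O(q^{-1})+\sum_\eta\int_{(2)}L(s,\eta)L(s,\pi\otimes\eta)\widetilde R_p(s,\eta)\Upsilon(s,\eta)\,ds,
\end{equation}
where $\eta$ runs over the primitive characters of $p$-power conductor. The factor $\Upsilon$ collects the transforms $\widetilde R_v$ for $v\mid2N_f\infty$ and the inverse Euler factors at $v\mid 2pN_f$. It depends on $\chi$ only through $\mathfrak a$. The factor at infinity is $\Gamma(s)\Gamma(s+k_f-1)$ times an exponential and a polynomial. Hence $\Upsilon$ is holomorphic and $O(e^{-3|\operatorname{Im}s|})$ for $\frac12\le\operatorname{Re}s\le2$.

\section{The weight $R_p(n)$}\label{s-weight}

\begin{lemma}\label{weight}
The function $\widetilde R_p(s,\eta)$ is holomorphic and bounded for $\frac12\le\operatorname{Re}s\le2$, and $\widetilde R_p(1,1)\lle q^{-1}$. Let $\operatorname{Re}s=\frac12$, and let $X$ be the conductor of $\eta$.
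\begin{enumerate}
\item If $X\le p$, then $\widetilde R_p(s,\eta)\lle pq^{-2}$.
\item If $X\ge p^2$, then $\sum^\star_{\eta\bmod X}|q^2\widetilde R_p(s,\eta)|^4\lle X$.
\item If $X\ge p^2$ and $X>q/\Delta$, then $\widetilde R_p(s,\eta)$ sums to zero when $\chi$ is replaced by $\chi\chi_1$ and $\chi_1$ runs over the even characters modulo $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $g=\left(\begin{smallmatrix}t&\\&1/t\end{smallmatrix}\right)\left(\begin{smallmatrix}&-1\\1&\end{smallmatrix}\right)\left(\begin{smallmatrix}1&\alpha\\&1\end{smallmatrix}\right)$, so that $dg$ is $|t|^{-2}d^\times t\,d\alpha$ up to a constant $\asymp1$. We omit such constants. The last two matrices send $u_p$ to the Fourier transform in $(h,x')$ of $\cJ(n(x'^2+h))\chi(x')\mathbf 1_{q\Z_p}(h)$. Plancherel's formula in $(\alpha,x)$ produces two points $x_1,x_2$ with $x_1-x_2=\pm1/t$. Rescaling so that $x_2=1$, we obtain
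$$
R_p(n)=\int_{q\Z_p}\int_{\Z_p^\times}\chi(x)\,\cJ\Big(\frac{n(x^2+h)}{(x-1)^2}\Big)\overline{\cJ\Big(\frac{n(1+h)}{(x-1)^2}\Big)}\,|x-1|\,dx\,dh.
$$
We shall use repeatedly that $\chi$ has mean zero on each coset of $(q/p)\Z_p$.

First take the range $|n|\le p^2|x-1|^2$. By the invariance of $\cJ$, only $|x-1|\le p/q$ contributes. This part of $R_p$ is invariant under $1+p\Z_p$ and supported on $|n|\le1$. The integral of its absolute value against $|n|^{-1/2}d^\times n$ is $\ll pq^{-2}$. So it is acceptable in every assertion.

In the remaining range we apply \eqref{salie}. We have
$$
x\sqrt{1+h/x^2}\mp\sqrt{1+h}=(x\mp1)\Big(1\mp\frac h{2x}+\cdots\Big),
$$
where the last factor is a power series in $h$ over $\Z_p$. It maps $q\Z_p$ isometrically onto $1+q\Z_p$. Put $\psi_q(y)=\psi(y)\mathbf 1_{|y|\le q}$. The integration over $h$ then gives
$$
\sum_{z^2=n}\frac{|z|}q\sum_\pm\int_{p^2|x-1|\le|z|}\chi(x)\Big(\frac{\pm x}p\Big)^{\operatorname{ord}\frac z{x-1}}\psi_q\Big(2z\frac{x\mp1}{x-1}\Big)dx.
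$$
With the upper sign, the integral vanishes unless $|z|\le p^2/q$, and then it equals $|z|p^{-2}$. This part is acceptable in the same way as the first.

For the lower sign put $b=(x+1)/(x-1)$. If $|z|>q$, then shifting $b$ by elements of size at most $p/|z|$ shows that the integral vanishes. For small $z$ the integral is $O(|z|)$. This proves holomorphy. At $s=1$, $\eta=1$, the integral over $|z|\le q$ is $\ll\min(q,|b|^{-1})$ for each $x$, whence $\widetilde R_p(1,1)\ll\ell/q$. For $s=\frac12+it$ we substitute $y=zb$, and the transform of this part becomes
\begin{equation}\label{plus}
\frac1q\int_{|y|\le q}\psi(2y)\eta^2(y)|y|^{2it}\int_{p^2|x+1|\le|y|}\chi(x)\Big(\frac{-x}p\Big)^{\operatorname{ord}y}\bar\eta^2(b)|b|^{-2it}dx\,d^\times y.
\end{equation}
Multiplying $b$ by $1+\delta$, where $|\delta|<1$, moves $x$ by a distance $|\delta||x^2-1|$. If $X\le p$, it follows that only $|y|\le p$ and $|x+1|\le p/q$ contribute. This proves (1).

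If $X\ge p^2$, then only $|y|=X\le q$ and $|x^2-1|=X/q$ contribute. This proves (3), because the sum over $\chi_1$ forces $x\equiv\pm1\bmod\Delta$. The integral over $y$ is a Gauss sum of size $\ll X^{-1/2}$, and $dx=(X/q)\,db/|b|$. So $q^2\widetilde R_p$ is $\ll X^{1/2}$ times the absolute values of at most two integrals
$$
I(\eta)=\int\chi'(x(b))\bar\eta^2(b)\,d^\times b,\qquad x(b)=\frac{b+1}{b-1},\qquad\chi'=\chi\cdot\Big(\frac\cdot X\Big).
$$
Here $b$ runs over $|b|=X/q$ or $|b|=q/X$, with $b\not\equiv\pm1\bmod p$ if $X=q$. By Plancherel's formula,
$$
\sum_\eta|I(\eta)|^4\ll\int_{\Z_p^\times}\Big|\int\chi'\Big(\frac{x(bc)}{x(b)}\Big)d^\times b\Big|^2dc.
$$
Moreover,
$$
b\frac\partial{\partial b}\log\frac{x(bc)}{x(b)}=\frac{2(c-1)b(b^2c+1)}{(b^2c^2-1)(b^2-1)}.
$$
So when $X|c-1|>1$, the inner integral is a normalized complete sum to the modulus $X|c-1|$. It has at most two critical points modulo $p$, and they are nondegenerate. By stationary phase \cite[\S12.3]{IK}, or by Weil's bound when the modulus is $p$, it is $\ll(1+X|c-1|)^{-1/2}$. Hence $\sum|I(\eta)|^4\ll\ell/X$, which is (2).
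\end{proof}

\begin{proof}[Proof of Theorem \ref{rec}]
By positivity we may replace $\|\Phi_\chi\|^2$ in Lemma \ref{bessel} by $\sum_{\chi_1}\|\Phi_{\chi\chi_1}\|^2$. We move the contour in \eqref{norm} to $\operatorname{Re}s=\frac12$. The first term and the pole at $s=1$ contribute $\lle\Delta q$. The characters modulo $p$ contribute $\lle\Delta p^{9/4}$, by Cauchy's inequality and the large sieve. For $p^2\le X\le q/\Delta$ we use H\"older's inequality, Lemma \ref{weight}(2) and the classical bound $\sum_{\eta\bmod X}^\star|L(\frac12+it,\eta)|^4\ll(X(1+|t|))^{1+\varepsilon}$. These give $\lle\Delta\sqrt{X\cL(X)}$.
\end{proof}

\section{Poincar\'e series - I}\label{s-poin}

We turn to \eqref{goal}. Let $G=SL_3$, $u_{ij}(x)=1+xE_{ij}$ and $V=\{n\in\cN:n_{12}=0\}$. Let $J_p\subset G(\Z_p)$ be an open subgroup containing $\cN(\Z_p)$. For finite $v\ne p$ put
$$
J_v=\{g\in G(\Z_v):g_{31},g_{32}\in N_\pi\Z_v\},
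$$
and let $J=\prod J_v$. Let $N\ge q$ and $\bd=N^{1/3}\ba(1/N)\in G(\R)$. Fix a small neighbourhood $\Omega$ of $1$ in $G(\R)$ and a function $f_0\in C_c^\infty(\Omega)$.

For a function $\beta$ on $\Q_p/\Z_p$ supported on $|x|=q$, define $\cG_\beta=\prod\cG_v$ by
\begin{align*}
\cG_p(ng)&=\beta(n_{12})\psi(n_{23})&&(n\in\cN(\Q_p),\ g\in J_p),\\
\cG_v(ng)&=\psi(n_{23})&&(n\in V(\Q_v),\ g\in J_v,\ v\ne p,\infty),\\
\cG_\infty(g)&=\int_{V(\R)}f_0(\bd^{-1}ng\bd)\psi(-n_{23})\,dn.
\end{align*}
The finite factors are zero elsewhere. Let $\phi_0\in\pi$ be the newvector at the finite places and $\pi(\bd)W$ at infinity. Its Fourier coefficient along $V$ is $\sum_{n\in\Q^\times}W_{\phi_0}(\ba(n)g)$. Therefore
\begin{equation}\label{pair}
\int_{V(\Q)\backslash G(\A)}\phi_0\overline{\cG_\beta}=\frac{\vol J}N\sum_{x}\overline{\beta(x)}\sum_{n\ne0}A(|n|)w(n/N)\psi_p(nx),
\end{equation}
where $|y|w(y)=(\pi(\bar f_0)W)(\ba(y))$. By the Dixmier--Malliavin theorem \cite{DM}, every $w\in\mathcal W$ is a finite sum of such functions, however small $\Omega$ is. Our bounds for \eqref{pair} apply to each summand, so we write as if there were only one.

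We shall need the integral of $\sum_{\gamma\in V(\Q)\backslash G(\Q)}\cG_{\beta'}(\gamma g)\overline{\cG_\beta(g)}$ over $V(\Q)\backslash G(\A)$. We sort it by double cosets $V\gamma V$. Let the bottom rows of $\gamma$ and $\gamma^{-1}$ be $(D_1,k_1,*)$ and $(D_2,k_2,*)$.

If $D_1=k_1=0$, integration over $V$ forces $\gamma\in Vu_{12}(x)\diag(t^{-2},t,t)$. The supports then give $t=1$, $x\in q^{-1}\Z$ and $|x|<1/N$, so that $x=0$. This diagonal term is $\ll N^{-1}\vol(J)\|\beta\|\|\beta'\|$.

Every other double coset is a free $V\times V$-orbit and is determined by $(D_1,k_1,D_2,k_2)$. These cosets contribute $N^{-1}\vol(J)\,\cO$, where
$$
\cO=N\sum_\gamma\prod_vO_v(\gamma),\qquad O_v(\gamma)=\frac1{\vol J_v}\int_{G(\Q_v)}\cG'_v(\gamma g)\overline{\cG_v(g)}\,dg.
$$
Here $\cG'=\cG_{\beta'}$, and the factor $\vol J_v$ is omitted at infinity. The supports force
\begin{equation}\label{supp}
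D_i\in\Z,\qquad k_i\in\Z[1/p],\qquad|D_i|_\infty<N_\pi^{-1/2}N,\qquad|k_i|_\infty<1.
\end{equation}

When $k_1k_2\ne0$ we put $r=D_1/(qk_1)$ and $r'=D_2/(qk_2)$. We use the representative
\begin{equation}\label{gamma}
\gamma=\begin{pmatrix}-k_2/k_1&0&0\\D_2/k_1&0&1/k_2\\D_1&k_1&0\end{pmatrix}=u_{21}(-qr')\,\sigma\,u_{21}(qr),
\end{equation}
where $\sigma$ is the same matrix with $D_1=D_2=0$. Inverting $\gamma$ exchanges the subscripts $1$ and $2$. Let $n\in\cN$ have entries $n_{12}=x$, $n_{23}=y$, $n_{13}=z$. The bottom row of $\gamma n$ is $(D_1,s,t)$, and the first two columns of its inverse are $(m_1,m_2,D_2)$ and $k_2(xy-z,-y,1)$. Here
\begin{gather*}
s=D_1x+k_1,\qquad t=D_1z+k_1y,\\
m_1=(xy-z)D_2-s/k_2,\qquad m_2=D_1/k_2-yD_2,
\end{gather*}
and
\begin{equation}\label{plucker}
D_1m_1+sm_2+tD_2=0.
\end{equation}
Suppose that $\gamma n\in n'G(\Z_v)$, where $n'\in\cN$ has entries $x',y',z'$. Then, modulo $\Z_v$,
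\begin{equation}\label{phases}
y'\equiv\frac{D_2}{k_1D_1}+\frac{m_2}{tD_1}\quad\text{if }|t|=1,\qquad
x'\equiv-\frac{k_2}{D_2}-\frac s{m_1D_2}\quad\text{if }|m_1|=1,
\end{equation}
provided that the denominators are nonzero. Also
\begin{equation}\label{dist}
\max(|D_1|,|D_1x+k_1|)=\max(|D_2|,|D_2x'+k_2|),
\end{equation}
since both sides equal the distance in $\mathbb P^2(\Q_v)$ between the bottom rows of $\gamma n$ and $n$.

We now choose the level. Put $a=\lceil\ell/2\rceil$, $b=\lfloor3\ell/4\rfloor$, $a'=\min(a,b-1)$, and
\begin{equation}\label{level}
J_p=\{g\in G(\Z_p):p^{a'}\mid g_{21},\ p^a\mid g_{32},\ p^b\mid g_{31}\}.
\end{equation}
This is a group of volume $\asymp p^{-a-a'-b}$. For $\ell\ge3$ we have
\begin{equation}\label{ab}
2\le a\le b\le\tfrac32a,\qquad a+a'\ge\ell,\qquad a+2b\le2\ell.
\end{equation}
The conditions in \eqref{level} still define an order if we allow $g_{13}\in p^{-a'}\Z_p$. In the elements of determinant one, $g_{33}$ is a unit. So $u_{13}(p^{-a'}\Z_p)J_p$ is a group. Let $\phi$ be the average of $\pi(u_{13}(z))\phi_0$ over $z\in p^{-a'}\Z_p$. Then $\phi$ is $J_p$-invariant, and \eqref{pair} also holds for $\phi$. By Macdonald's formula, a tempered spherical function is $\ll|z|^{-3/2}$ at $u_{13}(z)$ for $|z|>1$. Hence $\|\phi\|^2\ll p^{-a'}$.

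Define $\beta$ by $\beta(-1/(qr))=\cA(r)$ for units $r$. It has mean zero on the cosets of $p^{-1}\Z_p$, so \eqref{pair} equals $\vol(J)N^{-1/2}\cM$. The left side of \eqref{pair} is the inner product of $\phi$ with the Poincar\'e series $\sum_{\gamma}\cG_\beta(\gamma g)$. Cauchy's inequality gives
\begin{equation}\label{cs}
\cM^2\ll F(\cM+|\cO|),\qquad F=p^{a+b}.
\end{equation}

Consider a term of $\cO$. At $p$ we have $|D_i|\le p^{-b}$, and $|D_ix_i+k_i|\le p^{-a}$ for some $x_i$ with $|x_i|=q$. If $k_i=0$, then $qp^a\mid D_i$. Since $|D_i|_\infty<q^{3/2}$ by \eqref{supp}, this gives $D_i=0$, which is excluded. So $k_i\ne0$. Then $|k_i|_p>1$ by \eqref{supp}, and $|D_i|_p=|k_i|_p/q$. For $\ell\ge3$ we have $|sm_2|\le p^{-a-a'}\le1/q$, so \eqref{plucker} gives $|D_1|_p=|D_2|_p$. For $\ell=2$ both equal $1/p$. Thus $r,r'\in\Z_p^\times$, and
\begin{equation}\label{K}
k_i=\kappa_i/K,\qquad \kappa_i\in\Z,\qquad p\nmid\kappa_i,\qquad|\kappa_i|<K,
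\end{equation}
where $K$ is a power of $p$ with $1<K\le q/p^b$.

\section{The integral $O_p(\gamma)$}\label{s-p}

For a unit $r$ put
$$
\beta_r(\xi)=\beta\Big(-\frac1{qr}+\frac\xi{r^3}\Big).
$$
For $S=1,p,p^2,\dots$ let $\ell^2_S$ be the Hilbert space of functions on $\{\xi\in\Q_p/\Z_p:\max(1,|\xi|)=S\}$. We call an element of $\ell^2_S$ \emph{primitive} if $S=1$, or if it is a linear combination of the functions $\eta(S\xi)$ with $\eta$ primitive modulo $S$. For the $\beta$ in \eqref{cs}, the restriction of $\beta_r$ to $\ell_S^2$ is primitive when $S\ge p^2$. The second case of the next lemma is for use in Section \ref{s-major}.

\begin{lemma}\label{localp}
Let $\gamma$ be as in \eqref{gamma}, with $r,r'\in\Z_p^\times$ and $|k_1|=|k_2|=K>1$. Assume one of the following.
\begin{itemize}
\item[(a)] $J_p$ and $\beta'=\beta$ are as in \eqref{cs}, and $K\le q/p^b$.
\item[(b)] $J_p=G(\Z_p)$, and $\beta_r$, $\beta'_{r'}$ are primitive elements of $\ell^2_Y$ for some $Y<q$.
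\end{itemize}
Then
$$
O_p(\gamma)=\sum_S\langle\cK_S(rr')\beta'_{r'},\beta_r\rangle_{\ell^2_S}.
$$
In case (a) the sum is over $S\le q/(Kp^a)$. In case (b) only $S=Y$ occurs, and only if $KY^2\le q$. The operator $\cK_S(c)$ depends only on $k_1$, $k_2$ and on $c$ modulo
$$
U=\max(1,KS^3/q).
$$
The block matrix $(\cK_S(cc'))$, indexed by $c,c'\in(\Z/U\Z)^\times$, has norm at most $q\sqrt U/K$.
\end{lemma}

\begin{proof}
In case (b) we read $a=a'=0$. We have $O_p=\int_\cN\cG'_p(\gamma n)\overline{\cG_p(n)}\,dn$. We use the coordinates $s,t,m_2$, in which $dn=(q/K)^3ds\,dt\,dm_2$ and $x=-1/(qr)+s/D_1$. The domain is defined by the primitivity of the vectors $(D_1,s,t)$ and $(m_1,m_2,D_2)$, together with $p^a\mid s$ and $p^{a'}\mid m_2$. We split it according to $S=\max(1,|s/D_1|)$, so that $KS\le q/p^a$. When $|t|=1$, \eqref{phases} and $K>1$ give
$$
\psi(y'-y)=\psi\Big(\frac{m_2}{tD_1}+\frac{m_2}{D_2}\Big).
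$$
The class of $x'$ is determined by the condition
\begin{equation}\label{xprime}
(s/D_2,-D_1/D_2,0)+(x'+1/(qr'))(m_1,m_2,D_2)\in\Z_p^3.
\end{equation}

Let $S=1$. Then $x'\equiv-1/(qr')$. If $K<q$, then $t$ runs over the units and $m_2$ runs over $p^{a'}\Z_p$. The integral of the phase over $t$ and $m_2$ is $K/q$, and so $\cK_1=q/K$. If $K=q$ the phase is trivial, and the same formula holds.

Let $S>1$. Then $m_1$ is a unit; in case (b) this follows from \eqref{xprime}. Suppose first that $|s|=1$, which can only happen in case (b). Then $y$ is integral by \eqref{plucker}, and $y'\equiv D_2x/(k_1s)$ is integral too. Using $m_1$ as a variable in place of $m_2$, we see that the integral vanishes, because $\beta'_{r'}$ has mean zero.

So we may assume that $|s|<1$, and then $t$ is a unit. Put
$$
\xi=\frac{r^3s}{D_1},\qquad\xi'=-\frac{r'^3s}{m_1D_2},\qquad\nu=-\frac{rr'sm_2}{tD_2},\qquad\nu'=\frac{rr'sm_2}{m_1D_1}.
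$$
With $c_1=k_2/(qk_1^2)$ and $c_2=-k_1/(qk_2^2)$, we have
\begin{equation}\label{nu}
\frac1{\nu'}=\frac1\nu-\frac1{rr'},\qquad\frac{m_2}{tD_1}=-\frac{c_1\nu}\xi,\qquad\frac{m_2}{D_2}=\frac{c_2\nu'}{\xi'}.
\end{equation}
The domain becomes $|\xi|=|\xi'|=S$, $|\nu|=|\nu'|\le Sp^{-a'}$, and $dn=(q/KS)^2d\xi\,d\xi'\,d\nu$. So this part of $O_p$ is
$$
\frac qK\int T_2\beta'_{r'}(\nu')\,\overline{T_1\beta_r(\nu)}\,d\nu,\qquad T_i\alpha(\nu)=\frac{\sqrt{q/K}}S\int_{|\xi|=S}\alpha(\xi)\psi(c_i\nu/\xi)\,d\xi.
$$
Since $|c_i|=q/K$, Plancherel's formula shows that $T_i$ is an isometry from $\ell_S^2$ into $L^2(\Q_p)$. The function $T_i\alpha$ is invariant under $1+S\Z_p$ and supported on $|\nu|\le KS^2/q$. If $U=1$, then $\nu'/\nu\in1+S\Z_p$ on this support. We may then replace $\nu'$ by $\nu$, and the assertion follows.

Now let $U>1$. In case (a) this implies $S^2>p^a\ge p^2$, so in both cases our vectors are primitive. By the evaluation of Gauss sums, $T_i\alpha$ is then a linear combination of primitive characters modulo $S$ on the single shell $|\nu|=KS^2/q$. By \eqref{nu} the integral vanishes if $KS^2>q$. Otherwise we regard $T_i\alpha$ as a function of $1/\nu$ on the ball of radius $q/(KS^2)\ge1$. There it is a linear combination of the characters $\psi(\tau/\nu)$ with $|\tau|=U$. In this orthogonal basis, the shift by $1/(rr')$ in \eqref{nu} is multiplication by $\psi(-\tau/(rr'))$. For each $\tau$ this is a submatrix of the Fourier matrix modulo $U$, so its norm is at most $\sqrt U$.
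\end{proof}

\section{The integrals $O_v(\gamma)$ for $v\ne p$}\label{s-v}

Fix $k_1,k_2$ as in \eqref{K}, and put $d=(\kappa_1,\kappa_2)$. Let $\fp(d)$ be the powerful part of $d$, and let
$$
\fw(d)=d^{1/2}\fp(d)^{1/4}.
$$
Since $\fw(ce)\le\fw(c)\fw(e)(c,e)^{1/2}$, we have, for $c,E\ll q$,
\begin{equation}\label{wsum}
\sum_{e\le E}\fw(ce)/e\lle\fw(c)E^{1/2}.
\end{equation}

\begin{lemma}\label{localv}
Let $v\ne p$ be a prime. As a function of $(r,r')$, $O_v(\gamma)$ is the kernel of an operator on $L^2(\Q_v)$ of norm $\ll\fw(v^{\operatorname{ord}_vd})$, with an absolute implied constant. The norm is at most $1$ if $v\nmid d$.
\end{lemma}

\begin{proof}
Here $O_v=\int_V\cG_v(\gamma n)\psi(-y)\,dn$, and $x=x'=0$. The domain is defined by the primitivity of $(D_1,k_1,t)$ and the integrality of $k_2y$, $k_2z$, $m_1$, $m_2$. By \eqref{dist}, we may assume that $\max(|D_1|,|k_1|)=\max(|D_2|,|k_2|)$. So the operator is a direct sum over the values $\delta\le1$ of this maximum. The level condition only deletes the summands with $\delta>|N_\pi|$.

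Suppose that $|k_1|=|k_2|=\delta$. If $\delta=1$, then $O_v=1$. Otherwise $t$ runs over the units, $z$ runs over $k_2^{-1}\Z_v$, and
$$
y'-y\equiv\frac1{k_2t}-\frac t{k_1}+\frac z{k_1}\Big(\frac{D_2}t+D_1\Big).
$$
With $\alpha=-t$ we obtain
$$
O_v=\delta^{-2}\int_{\Z_v^\times}\psi\Big(\frac\alpha{k_1}-\frac1{\alpha k_2}\Big)\mathbf 1_{|D_2-\alpha D_1|\le\delta^2}\,d\alpha.
$$

In the other cases we may assume by symmetry that $|k_1|<|D_1|=\delta$. We use the variables $t,y$. The integrality conditions confine $y$ to a ball of radius $1/\delta$, and $dz=dt/\delta$. If $\delta<1$, then $t$ is a unit, and by \eqref{phases} the integral over $y$ forces $|t+D_2/D_1|\le\delta$. So $|D_2|=\delta$ and
$$
O_v=\delta^{-1}\psi\Big(\frac{D_2}{k_1D_1}-\frac{D_1}{k_2D_2}\Big).
$$
If $\delta=1$, then $y'\equiv D_2/(k_1D_1)$, and the same formula holds when $|k_2|<1$. When $|k_2|=1$ we get $O_v=\psi(D_2/(k_1D_1))$ for all $D_2\in\Z_v$. This is a Fourier kernel of norm $1$, which settles the case $v\nmid d$.

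If $v\mid d$, each summand is a convolution on $\Z_v^\times$, composed with an averaging projection in the first case. Its norm is at most $|k_1k_2|^{-1/2}\max_\eta|I_\eta|$, where
$$
I_\eta=\int_{\Z_v^\times}\eta(\alpha)\psi\Big(\frac\alpha{k_1}-\frac1{\alpha k_2}\Big)d\alpha.
$$
We have
$$
|I_\eta|^2\le\int_{\Z_v^\times}\Big|\int_{\Z_v^\times}\psi\Big((c-1)\Big(\frac\alpha{k_1}+\frac1{c\alpha k_2}\Big)\Big)d\alpha\Big|\,dc.
$$
If $|k_1|<|k_2|$, the inner integral vanishes for $|c-1|>v|k_1|$, and it is $O(1/v)$ for $|c-1|=v|k_1|$. So $I_\eta\ll|k_1|^{1/2}$. If $|k_1|=|k_2|$, the usual bound for Kloosterman sums gives $I_\eta\ll|k_1|^{1/4}$. If $|k_1|=|k_2|=1/v$, Weil's bound for twisted Kloosterman sums gives $I_\eta\ll v^{-1/2}$. These estimates prove the lemma.
\end{proof}

We next sum over $r$ and $r'$. Let $\A'$ be the ring of adeles away from $p$, and put $B_1=N/q$. The Heisenberg group $\bH$ consists of the elements
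$$
\mathbf h=u_{13}(x_2/q)u_{23}(x_3)u_{21}(qx_1).
$$
For $\mathbf h\in\bH(\A')$ and $\omega\in\bd\Omega\bd^{-1}$ we have
\begin{equation}\label{coh}
\prod_{v\ne p}\cG_v(u_{21}(-qr)\mathbf h\omega)=N^{-1}\psi(x_3-rx_2)\Psi_\omega(x_1-r).
\end{equation}
Here $\Psi_\omega$ is $\prod\mathbf 1_{\Z_v}$ times a function of $x_\infty/B_1$, and that function lies in a fixed bounded subset of $C_c^\infty(\R)$. The image of $\bd\Omega\bd^{-1}$ in $\bH(\R)\backslash G(\R)$ has measure $O(1)$. We integrate over it using representatives $\omega$.

Given vectors $\beta_r\in\ell_S^2$ indexed by $r\in\Q\cap\Z_p^\times$, put
$$
\Theta(x_1,x_2)=\frac U{B_1}\int\sum_{c\bmod U}\Big\|\sum_{r\equiv c\bmod U}\beta_r\,\psi(-rx_2)\Psi_\omega(x_1-r)\Big\|^2d\omega.
$$
For $x=(x_1,x_2)\in\A'^2$, let $q_i$ be the denominator of the finite part of $x_i$, and let
$$
h_1=1+|x_{1,\infty}|/B_1,\qquad h_2=1+B_1|x_{2,\infty}|.
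$$
Let $\mathcal X(\kappa_1,\kappa_2)$ be the set of $x$ that satisfy
\begin{equation}\label{X}
\begin{gathered}
q_1\mid\kappa_1\mid q_1\kappa_2,\qquad q_2\mid\kappa_2\mid q_2\kappa_1,\qquad q_1q_2\mid[\kappa_1,\kappa_2],\\
h_1|\kappa_1|\ll K,\qquad h_2|\kappa_2|\ll K,\qquad h_1h_2\min(|\kappa_1|,|\kappa_2|)\ll K.
\end{gathered}
\end{equation}

\begin{lemma}\label{sample}
With $\cK_S$ as in Lemma \ref{localp}, we have
$$
N\sum_{r,r'}\langle\cK_S(rr')\beta_{r'},\beta_r\rangle\prod_{v\ne p}O_v(\gamma)\lle\frac{\fw(d)}{\sqrt U\max|\kappa_i|}\int_{\mathcal X(\kappa_1,\kappa_2)\cup\mathcal X(\kappa_2,\kappa_1)}\Theta(x)\,dx.
$$
\end{lemma}

\begin{proof}
By \eqref{gamma}, $O_v$ is the integral of $\cG_v(u_{21}(-qr')\sigma g)\overline{\cG_v(u_{21}(-qr)g)}$. At a finite place it is an integral over those $\mathbf h$ with $\sigma\mathbf h\in\bH J_v$. The bottom row of $\sigma\mathbf h$ and the second column of its inverse are
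\begin{equation}\label{rows}
k_1(qx_1,1,x_3),\qquad k_2(-x_2/q,\ x_1x_2-x_3,\ 1).
\end{equation}
Both must be primitive. Their integrality gives $q_i\mid\kappa_i$, $q_1q_2\mid[\kappa_1,\kappa_2]$ and $|k_2x_3|\le\max(1,|x_1|)$. The primitivity of the first vector then gives $\kappa_1\mid q_1\kappa_2$, and similarly $\kappa_2\mid q_2\kappa_1$.

Let $x$ run over representatives of $(\Q_v/\Z_v)^2$. The functions $e_x(r)=\psi(-rx_2)\mathbf 1_{\Z_v}(x_1-r)$ are orthonormal in $L^2(\Q_v)$. By \eqref{coh}, $O_v=\sum c_v(x,x')e_{x'}(r')\overline{e_x(r)}$. Here $x$ satisfies the divisibility conditions in \eqref{X}, and $x'$ satisfies them with $\kappa_1,\kappa_2$ exchanged. By Lemma \ref{localv}, the tensor product of the matrices $c_v$ has norm $\lle\fw(d)$.

At infinity write $g=\mathbf h\omega$. The vectors \eqref{rows} must be of sizes $O(N,1,1)$ and $O(1/N,1,1)$, coordinate by coordinate. This gives the remaining conditions in \eqref{X}. It also confines $x_3$ to an interval of length $\ll K/\max|\kappa_i|$.

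For fixed $g$ we now apply the norm bounds for $\cK_S$ and $\bigotimes c_v$. We then apply Cauchy's inequality in $g$, replacing $g$ by $\sigma^{-1}g$ in one of the two factors. The constant obtained is
$$
N\cdot N^{-2}\cdot\frac{q\sqrt U}K\cdot\fw(d)\cdot\frac K{\max|\kappa_i|}\cdot\frac{B_1}U,
$$
as claimed.
\end{proof}

We record a large sieve inequality for $\Theta$. Restrict $x_2$ so that $h_2\le h$ and $q_2$ lies in a given set of denominators, whose reduced fractions are $\delta$-spaced modulo $1$. Restrict $x_1$ in any way. Then
\begin{equation}\label{ls}
\int\Theta(x)\,dx\ll\Big(1+\frac{Uh}{\delta B_1}\Big)\sum_r\|\beta_r\|^2,
\end{equation}
where $r$ runs over the values that occur for these $x_1$. Indeed, for fixed $x_1$ and $c$, the variable $r$ runs over a progression of difference $U$. Up to a factor of modulus one, the sum over $r$ is a trigonometric polynomial in $U(x_{2,\infty}-a_2/q_2)$, where $a_2/q_2$ represents the finite part of $x_2$. The resulting arcs overlap $O(1+Uh/(\delta B_1))$ times. We apply Parseval's identity and then integrate over $x_1$.

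\section{Poincar\'e series - II}\label{s-major}

Let $S<q$ be a power of $p$, and let $Q,h\ge1$. Put $H=Qh$ and $C=HN/q$. The major arc sum is
$$
\cS(Q,h)=\sum_r\sum_{j\bmod S}|\cA(r+jq/S)|^2,
$$
where $r\in\Q\cap\Z_p^\times$ has denominator at most $Q$ and $|r|_\infty\le hN/q$. The following argument is a version, in terms of Poincar\'e series, of the use of Voronoi summation, Cauchy's inequality and twisted Kloosterman sums in \cite{ALM,DLY}.

\begin{lemma}\label{major}
Let $q\le N\ll q^2$ and $HS^2\lle q$. Then
\begin{equation}\label{maj1}
\cS(Q,h)\lle C^2S.
\end{equation}
If moreover $CS\lle q$ and $H\lle N/q$, then
\begin{equation}\label{maj2}
\cS(Q,h)\lle p^{1/2}QC^{3/2}S\Big(h^{1/2}+H\sqrt{S^3/q}\Big).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that the denominator of $r$ is $\asymp Q$ and that $1+|r|q/N\asymp h$. The sum over $j$ is the squared norm of $\beta_r$ on $|\xi|\le S$. The component of $\beta_r$ in $\ell_p^2$ is a primitive vector plus the constant $-\beta_r(0)/(p-1)$, and its other components are primitive. So it suffices to bound $\cS_Y=\sum_r\|\beta_r^Y\|^2$ for each $Y\le S$, where $\beta_r^Y$ is the primitive component in $\ell_Y^2$.

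For $Y>1$, the vector $\beta_r^Y$ is unchanged if we drop the condition $p\nmid n$ from the definition of $\cA$. For $Y=1$ we drop this condition for now and restore it at the end.

Take $J_p=G(\Z_p)$. Let $\cG_r$ be the test function whose $p$-adic datum is $\beta_r^Y$, placed around $-1/(qr)$. Put $\cG^*(g)=\sum_r\cG_r(u_{21}(-qr)g)$. Let $G_1\subset G$ be the stabilizer of the line through the first basis vector $e_1$, and let
$$
\mathcal P(g)=\sum_{\gamma\in V(\Q)\backslash G_1(\Q)}\cG^*(\gamma g).
$$
By \eqref{pair}, the integral of $\phi_0\overline{\mathcal P}$ over $G_1(\Q)\backslash G(\A)$ is $\vol(J)N^{-1/2}\cS_Y$.

On the support of $\cG^*$, the vector $(g\bd)^{-1}e_1$ has norm $Y/q$ at $p$, norm $\max(1,|r|_v)$ at the other primes, and norm $\ll hN^{2/3}$ at infinity. So its height is $\ll HYN^{2/3}/q$. By Siegel's mean value formula, the support of $\mathcal P$ has measure $\ll N':=C^2HY^3/q$. Since $\phi_0$ is bounded, we obtain
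$$
\cS_Y^2\ll NN'\|\mathcal P\|^2.
$$

We unfold $\|\mathcal P\|^2$. The upper triangular elements of $G_1$ give the diagonal $r=r'$, which is $O(\cS_Y/N)$. The other double cosets are the $V\sigma V$, and they give the terms \eqref{gamma}. By \eqref{supp} and \eqref{dist}, these terms satisfy \eqref{K} for some $K>1$. In such a term the two bottom rows are at $p$-adic distance $KY/q$. By Lemma \ref{localp}(b) the term vanishes unless this distance is at most $1/Y$.

It follows that $\|\mathcal P\|^2$ is unchanged if we group the terms of $\mathcal P(g)$ according to the ball of radius $1/Y$ in $\mathbb P^2(\Q_p)$ that contains the bottom row of $\gamma g$, and square each group separately. All these bottom rows annihilate $g^{-1}e_1$, so they lie on one projective line. Let $E$ be a power of $p$. Then each group splits into at most $2E$ groups of radius $1/(YE)$. Alternatively let $E\ne p$ be a prime. Then each group splits into $E+1$ groups according to the bottom row modulo $E$. In both cases Cauchy's inequality gives
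\begin{equation}\label{enlarge}
\cS_Y^2\ll N'E(\cS_Y+|\cO_E|).
\end{equation}
In the first case $\cO_E$ contains the terms with $K\le q/(Y^2E)$. In the second case it contains the terms with $K\le q/Y^2$ and $D_1,k_1\in E\Z_E$.

In the second case $\kappa_1$ is divisible by $E$ times the denominator of $r$, while $h|\kappa_1|\ll K$ by \eqref{supp}. So $\cO_E$ is empty for a suitable prime $E\asymp1+q/(Y^2H)$. This proves \eqref{maj1}.

For \eqref{maj2} we apply the argument to each denominator $q_1\asymp Q$ separately, with $E$ a power of $p$. Then \eqref{dist} gives $|\kappa_1|=|\kappa_2|=eq_1$ with $e\ll K/H$. In Lemma \ref{sample} we have $h_1\asymp h$ on the support of $\Theta$. So \eqref{X} gives $q_2\mid e$ and $h_2\ll K/(eH)$. By \eqref{ls} and \eqref{wsum}, a given $K$ contributes
$$
\lle\fp(q_1)^{1/4}\Big(\frac K{UQH}\Big)^{1/2}\Big(1+\frac{KU}C\Big)\cS_Y
$$
to $\cO_E$, where $U=\max(1,KY^3/q)$. This bound is nondecreasing in $K$, so we may put $K=q/(Y^2E)$. Then $N'E=C^2YH/K$. Summing over $q_1$, we obtain
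\begin{equation}\label{param}
\cS_Y\lle QC^2Y\Big(\frac HK+\sqrt{\frac hm}+\frac{\sqrt{hm}}C\Big),\qquad m=\max(K,K^2Y^3/q).
\end{equation}

If $C\le q/Y^3$, choose $E$ so that $C\le K=m<pC$. Then $H/K\le H/C\lle C^{-1/2}$. Otherwise we use $E\le Y$, for which $m=q/(YE^2)$ and $H/K=H\sqrt{Y^3/(qm)}$. As $C\lle q/Y$, we can choose $E$ so that $C/p\lle m\le pC$. Both choices give \eqref{maj2}.

It remains to restore the condition $p\nmid n$ when $Y=1$. We use
$$
\mathbf 1_{p\nmid n}A(n)=A(n)-A(p)A(n/p)+A(p)A(n/p^2)-A(n/p^3).
$$
The $i$-th term is $O(p^{-i/2})$ times a sum of the kind just treated, with $(q,N)$ replaced by $(q/p^i,N/p^i)$. This leaves $C$ unchanged. If we replace $K$ by $K/p^i$, our bounds grow by at most $p^i$, which the coefficient absorbs. When $p^i\ge q$ the sum over $n$ has no twist and is $O(1)$, and the resulting contribution $O(QC)$ is acceptable.
\end{proof}

\section{Duality and the large sieve}\label{s-sieve}

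We return to \eqref{cs} and apply Lemmas \ref{localp}(a) and \ref{sample}. Fix $K$ and $S$. We have
\begin{equation}\label{ranges}
K\le K_0:=q/p^b,\qquad KS\le q/p^a\le q^{1/2},\qquad U\le S.
\end{equation}
We restrict $x$ to a dyadic box, in which $q_i\asymp Q_i$ and the sizes of $h_1,h_2$ are fixed. Put
$$
B_2=q/B_1,\qquad H_i=Q_ih_i,\qquad C_i=H_iB_i,\qquad\mu_i=H_iC_iS/q,
$$
and also $\cH=H_1H_2$ and $\Xi=(Q_1Q_2)^{3/2}h_1h_2$. Then $C_1C_2=\cH q$, and $H_i\ll K$ by \eqref{X}.

We first sum over $\kappa_1,\kappa_2$ for fixed $x$. Write $|\kappa_i|=dn_i$ with $(n_1,n_2)=1$. By \eqref{X} we have $n_i\mid q_i$. Also $d=ce$, where $c=q_1q_2/(n_1n_2)$ and $e\ll K/(h_1h_2c\min n_i)$. We use either $\fw(d)\le d$, or \eqref{wsum} with $\fw(c)\le c^{3/4}$. This gives
$$
\sum_{\kappa_1,\kappa_2}\frac{\fw(d)}{\max|\kappa_i|}\lle\mathcal V:=\min\Big(\frac K\cH,\sqrt{\frac K\Xi}\Big).
$$
Let $\cE$ be the integral of $\Theta$ over the box. We have shown that
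\begin{equation}\label{T}
\cM^2\lle F\cM+\max T,\qquad T=FU^{-1/2}\,\mathcal V\,\cE,
\end{equation}
where the maximum is over $K$, $S$ and the box.

Let $\cS_1$ be the major arc sum $\cS(O(Q_1),O(h_1))$ for $(N,w)$. Let $\cS_2$ be the sum $\cS(O(Q_2),O(q^\varepsilon h_2))$ for $(N^*,w^*)$.

\begin{lemma}\label{energy}
Up to a negligible error,
$$
\cE\lle(1+\mu_2U/S)\cS_1,\qquad\cE\lle(1+\mu_1U/S)\cS_2,\qquad\cS_i\lle(1+\mu_i)\cM.
$$
\end{lemma}

\begin{proof}
The first bound is \eqref{ls} with $\delta\asymp Q_2^{-2}$. Two fractions in $\cS_i$ that are congruent modulo $q/S$ are $\gg q/(SQ_i^2)$ apart. Since \eqref{dual} preserves $\cM$, this gives the last bound.

For the second bound we enlarge $\Theta$ by using $\beta_r$ on the whole ball $|\xi|\le S$. On this ball write
$$
\beta_r(\xi)=\sumstar_{\rho\bmod S}\cA_\rho(r)\psi_p(\rho\xi).
$$
Only units $\rho$ occur, because $\beta$ has mean zero on the cosets of $p^{-1}\Z_p$. We have $\cA=\sum_\rho\cA_\rho$. Let $j\equiv0\bmod q/S$. Since $S^2\le q$, replacing $r$ by $r+j$ translates $\beta_r$ by $rj/q$. Therefore
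$$
\cA_\rho(r+j)=\psi_p(\rho rj/q)\cA_\rho(r),\qquad\widehat\cA_\rho(m+j)=\psi_p(-\bar\rho mj/q)\widehat\cA_\rho(m).
$$
By the first relation, only $r\equiv\bar\rho m\bmod S$ contributes to $\widehat\cA_\rho(m)$. So restricting $r$ to a class modulo $U$ is the same as restricting $m$ to a class modulo $U$. It also shows that $\widehat\cA_\rho$ is supported on units; for $S=1$ this follows from \eqref{dual}. By the second relation and orthogonality,
$$
S\sum_\rho|\widehat\cA_\rho(m)|^2=\sum_{j\bmod S}|\widehat\cA(m+jq/S)|^2.
$$

Now apply Poisson summation over $r\in\Q$ to each $\rho$-component of $\Theta$. We get an expression of the same shape, with $\cA_\rho$ replaced by $\widehat\cA_\rho$, with $B_1$ replaced by $B_2$, and with $(x_1,x_2)$ replaced by $(-qx_2,x_1/q)$. The compactly supported function in $\Psi_\omega$ is replaced by its Fourier transform, which we may truncate at $q^\varepsilon$. The second bound now follows from \eqref{ls} and \eqref{dual}.
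\end{proof}

\begin{proof}[Proof of \eqref{goal} for $\ell\ge3$]
Put $M=qK_0=p^{\lceil5\ell/4\rceil}$. By \eqref{ab} and \eqref{ranges},
$$
F\le M,\qquad FKS\le q^2/K_0,\qquad K\sqrt U\le K_0,\qquad K_0\ge q^{1/4}.
$$
Since $M\le N\ll q^{3/2}$, we also have $H_i\ll K_0\ll B_i$, and $H_iS^2\ll q$. Thus \eqref{maj1} applies to both $\cS_i$, and so does \eqref{maj2} when $C_iS\le q$. There are three cases.

\emph{Case 1: $\mu_1,\mu_2\ge1$.} Here $\cE\lle(\mu_1\mu_2U/S+\sqrt{\mu_1\mu_2})\cM$, and $\mu_1\mu_2=\cH^2S^2/q$. Using $\mathcal V\le K/\cH$ and $\cH\ll K^2$, we get
$$
T\lle FKS\big(K^2\sqrt U/q+q^{-1/2}\big)\cM\ll M\cM.
$$

Our estimates are symmetric in the two indices. So in the remaining cases we may assume that $\mu_1<1$, and hence that $\cS_1\lle\cM$.

\emph{Case 2: $\mu_2U/S\ge1$.} Here $\cE\lle H_2^2U\cS_1/B_1$. By \eqref{maj1} we have $\cS_1\lle C_1\sqrt{S\cM}$. Hence
$$
T\lle FK^2\sqrt{US\cM}\le M^{3/2}\cM^{1/2},
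$$
because $F\cdot FKS\cdot K\cdot K^2U\le Mq^2K_0^2=M^3$.

\emph{Case 3: $\mu_2U/S<1$.} Put $Z=K/U$, so that $Z\le q/S^3$. Now
$$
T\lle F\sqrt{Z/\Xi}\,\min(\cS_1,\cS_2).
$$
If $\Xi\ge Z$, this is $\lle F\cM$. So assume that $\cH\le\Xi<Z$.

If one of the $C_i$ exceeds $q/S$, then the other is less than $\cH S$. Applying \eqref{maj1} to the latter gives
$$
T\lle FZ^{1/2}\cH^{3/2}S^3\le FZ^2S^3\le FKq\le M^2.
$$
Otherwise we take the geometric mean of the two bounds \eqref{maj2}. This gives
\begin{align*}
T&\lle F\sqrt{Z/\Xi}\;p^{1/2}(Q_1Q_2)^{1/2}(\cH q)^{3/4}S\big((h_1h_2)^{1/4}+\cH^{1/2}Z^{-1/4}\big)\\
&\le p^{1/2}FSq^{3/4}Z^{1/2}\big(\cH^{1/2}+\Xi^{3/4}Z^{-1/4}\big)\\
&\ll p^{1/2}FKSq^{3/4}\le p^{1/2}q^{5/2}.
\end{align*}

Inserting the three cases into \eqref{T}, we find
$$
\cM^2\lle M\cM+M^{3/2}\cM^{1/2}+M^2+p^{1/2}q^{5/2}.
$$
Therefore $\cM\lle M+p^{1/4}q^{5/4}\ll p^{g_\ell}$.
\end{proof}

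\begin{proof}[Proof of \eqref{goal} for $\ell=2$]
Here $K=p$ and $S=U=1$. We enlarge the family by an auxiliary level. Choose a prime $P\asymp p^{2/5}$ with $P\nmid pN_\pi$, and replace $N_\pi$ by $PN_\pi$ in the definition of the groups $J_v$. Then \eqref{cs} holds with $F=p^2P^2\asymp p^{14/5}$. Lemmas \ref{localv} and \ref{sample} are unaffected.

Now $P\mid d$, so $\fw(d)\le dP^{-1/2}$. We may therefore take $\mathcal V=K/(\cH\sqrt P)$ in \eqref{T}. By \eqref{rows} we also have $Pq_1\mid\kappa_1$ and $[P,q_2]\mid\kappa_2$. Put $K'=K/P$. Then $H_1\ll K'$. We treat the denominators with $P\mid q_2$ and those with $P\nmid q_2$ separately. In each class, distinct fractions are $\gg h_2/(K'Q_2)$ apart. So the proof of Lemma \ref{energy}, with $\cS_2$ restricted to the class, applies with $\mu_i=K'C_i/q$ for both $i$.

If $\mu_1,\mu_2<1$, then $\cE\lle C_1C_2=\cH q$ by \eqref{maj1}, and $T\lle FKqP^{-1/2}\ll F^2$. Otherwise we may assume that $\mu_2\ge1$. By Lemma \ref{energy} and \eqref{maj1}, we have $\cS_1\lle\mu_1\cM+C_1\cM^{1/2}$. Therefore
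$$
T\lle\frac{FKK'}{\sqrt P}\Big(\frac{K'}q\cM+\cM^{1/2}\Big)\ll F\cM+F^{3/2}\cM^{1/2}.
$$
Hence $\cM\lle F\ll p^{14/5}$.
\end{proof}

This completes the proof of Theorem \ref{second}. Corollary \ref{cor} and Theorem \ref{main} follow.

\end{document}
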